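\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Rem}{Remark}

\begin{document}

\title{More differences than multiple sums, without recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruzsa's theorem that the set $kA$ of $k$-fold sums can be smaller than the
difference set $A-A$ by a power. A second short construction replaces the tower-type estimate of the
exponent by $1-2^{-O(k^2)}$.
\end{abstract}

\maketitle

\section{Introduction}

This note offers a simple way to find sets $A$ whose difference set $A-A$ is much larger than
\[ kA=\{a_1+\dots+a_k : a_i\in A\}. \]

The subject begins with Haight \cite{haight}, who found sets in $\Z_q$, the group of residues modulo $q$, such that
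$A-A=\Z_q$ while $kA$ has long gaps. Developing his idea, Ruzsa \cite{ruzsa} obtained $A-A=\Z_q$ with
$|kA|<\varepsilon q$, and deduced a saving of a power. He classifies the sums by their ``level'' and enlarges the
modulus once for each level, keeping track of how the new sums project onto the old ones. The method was expounded by
Nathanson \cite{nathanson} and extended by Mili\'cevi\'c \cite{milicevic}, Kravitz \cite{kravitz} and Pebody
\cite{pebody}. The most economical version I know is Pebody's, where one extension lemma is applied $k$ times
and the pigeonhole principle then assigns a stage to each sum.

We shall see in Section \ref{constr} that no stages are needed. From Haight and Ruzsa we keep the shape of the set
and the idea of making one coordinate of every sum vanish. The new point is to work in an infinite product, where
every locally constant choice of coefficients can be given a coordinate of its own. The set is then defined by one
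formula, and all sums are treated at once.

This argument uses compactness, so it does not estimate the exponent. In Section \ref{estimate} we give a second
construction, independent of the first, which is finite and explicit. It also has no recursion, and it does not use
vanishing coordinates at all. Its geometric content is close to recent work of Lian, Wang and Xue \cite{lwx}; see
Remark \ref{geom}. Either construction, together with the two standard inequalities of Section \ref{ineq}, is a
complete proof of Ruzsa's theorem.

\section{The main results}

We follow the notation of \cite{ruzsa}. For $k\geq1$ and $q\geq2$ let
\[ F_k(q)=\min\{|kA| : A\subset\Z_q,\ A-A=\Z_q\}, \]
\[ G_k(q)=\min\{|kA| : A\subset\Z,\ A-A \text{ contains $q$ consecutive integers}\}, \]
\[ \alpha_k=\inf_{q\geq2}\frac{\log G_k(q)}{\log q}. \]

\begin{Th}[Ruzsa {\cite[Theorem 2.3]{ruzsa}}]\label{main}
Every positive integer $k$ satisfies
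\[ 1-2^{-k}\leq\alpha_k<1. \]
\end{Th}

The original proof bounds $1-\alpha_k$ from below by the reciprocal of a tower. Our second construction does better.

\begin{Th}\label{explicit}
Every positive integer $k$ satisfies
\[ \alpha_k\leq 1-4^{-(8k+1)^2}. \]
\end{Th}

\begin{Prob}
Is there a constant $c>0$ such that $\alpha_k\leq 1-c^k$ for all $k$?
\end{Prob}

\section{Two inequalities}\label{ineq}

Both lemmas of this section are due to Ruzsa. The first is from \cite{ruzsa}, and the second comes from his triangle
inequality \cite{triangle}. We include the proofs.

\begin{Lemma}[Lifting]\label{lift}
We have $G_k(q)\leq 2kF_k(q)$.
\end{Lemma}

\begin{proof}
Suppose $A-A=\Z_q$, and let $B$ consist of the integers in $[0,2q)$ whose residue is in $A$. For each integer
$d\in[0,q)$ there is a $b\in[0,q)$ such that the residues of $b$ and $b+d$ are in $A$, so $d\in B-B$. The elements of
$kB$ lie in $[0,2kq)$ and have residues in $kA$, so $|kB|\leq 2k|kA|$.
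\end{proof}

\begin{Lemma}[Growth]\label{growth}
Let $A$ be a finite nonempty set in a commutative group, and put $\delta_j=|jA|/|A-A|$, where $0A=\{0\}$. Then
\[ \delta_j\leq(\delta_{j+k})^{2^k}\qquad(j\geq0,\ k\geq1). \]
\end{Lemma}

\begin{proof}
Fix a representation $d=a_d-b_d$, with $a_d,b_d\in A$, of each $d\in A-A$. The map $(s,d)\mapsto(s+a_d,s+b_d)$ is
injective on $jA\times(A-A)$, since its value determines first $d$ and then $s$. Hence
$|jA|\,|A-A|\leq|(j+1)A|^2$, that is, $\delta_j\leq\delta_{j+1}^2$. Apply this $k$ times.
\end{proof}

\section{The construction}\label{constr}

\begin{Lemma}\label{small}
Given $k\geq1$ and $\varepsilon>0$, we have $F_k(q)<\varepsilon q$ for some $q\geq2$.
\end{Lemma}

\begin{proof}
Choose distinct primes $p_1,p_2,\ldots>k$ with $\sum1/p_j<\varepsilon$, and form the compact group
\[ K=\Z_{p_1}\times\Z_{p_2}\times\cdots. \]
Let $R$ be the finite set of fractions $v/c$ with $1\leq c\leq k$, $0\leq v\leq c$; these have a meaning modulo every
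$p_j$. Only countably many functions $K\to R$ depend on finitely many coordinates. List them as $f_1,f_2,\dots$, and put
\[ \varphi(x)=\big(-f_1(x)x_1,\ -f_2(x)x_2,\ \dots\big),\qquad X=\{\varphi(x),\ x+\varphi(x) : x\in K\}. \]
Clearly $X-X=K$. As $\varphi$ is continuous, $X$ and $kX$ are compact.

Take any $s\in kX$. Collecting the summands that come from the same point $x$, we get
\[ s=\sum_{x\in E}\big(c(x)\varphi(x)+v(x)x\big), \]
where $E\subset K$ is finite, $1\leq c(x)\leq k$ and $0\leq v(x)\leq c(x)$. Finitely many coordinates tell the points
of $E$ apart, so some $f_j$ agrees with $v/c$ on $E$. For this $j$,
\[ s_j=\sum_{x\in E}\big(v(x)-c(x)f_j(x)\big)x_j=0. \]

Thus the open sets $\{s\in K: s_j=0\}$ cover $kX$, and by compactness the first $n$ of them do, for some $n\geq1$. Let
$A$ be the projection of $X$ to $\Z_{p_1}\times\dots\times\Z_{p_n}\cong\Z_q$, where $q=p_1\cdots p_n$. Then $A-A=\Z_q$,
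and each element of $kA$ has a zero coordinate, so $|kA|\leq\sum_{j\leq n}q/p_j<\varepsilon q$.
\end{proof}

\begin{Rem}
The function $f_j$ may depend on any coordinates, including $x_j$. There is no circularity, since the list is fixed
before $\varphi$ is defined. A finite product carries more functions than it has coordinates, which is why the earlier
proofs keep adjoining new ones. On $K$ both collections are countable.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{small} with $\varepsilon=1/(2k)$ and Lemma \ref{lift} give a $q\geq2$ with $G_k(q)<q$. Hence $\alpha_k<1$.

The case $j=0$ of Lemma \ref{growth} reads $|kA|\geq|A-A|^{1-2^{-k}}$. Hence $G_k(q)\geq q^{1-2^{-k}}$ for every $q$,
and $\alpha_k\geq1-2^{-k}$.
\end{proof}

\begin{Rem}
One good modulus gives a power saving for all large moduli. Suppose that $B-B\supset\{0,\dots,q-1\}$ and
$|kB|=q^\gamma$ with $\gamma<1$. The numbers $\sum_{i=0}^{t-1}b_iq^i$, $b_i\in B$, have all of $0,\dots,q^t-1$ among
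their differences, and they have at most $q^{\gamma t}$ sums of $k$ terms. Therefore
$F_k(Q)\leq G_k(Q)\leq(qQ)^\gamma$ for every $Q\geq2$.
\end{Rem}

\section{From existence to an estimate}\label{estimate}

Here $A$ will consist of the strategies of a gambler who bets on $n$ coin tosses and never ends up losing more than
$\sqrt n$, the stakes being read modulo $1$. By Lemma \ref{growth}, it will be enough to make a multiple sumset miss a
single element.

\begin{Lemma}\label{game}
Let $h\geq1$, $r=2h+1$, $n=r^2$, and let $q$ be a product of $2^n-1$ distinct primes greater than $r$. Then some
$A\subset\Z_q$ satisfies $A-A=\Z_q$ and $hA\neq\Z_q$.
\end{Lemma}

\begin{proof}
Index the primes as $p_w$, where $w$ runs over the sequences of signs $\pm1$ of length $0,1,\dots,n-1$. A
\emph{strategy} $x$ assigns to each $w$ a stake $x(w)$, which is an integer multiple of $1/p_w$ of either sign. The
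classes of strategies modulo $1$ form the group $\prod_w\Z_{p_w}\cong\Z_q$. The \emph{gain} of $x$ on a sequence of
signs of length $m\leq n$ is
\[ S_x(\sigma_1,\dots,\sigma_m)=\sum_{i=1}^m\sigma_i\,x(\sigma_1,\dots,\sigma_{i-1}). \]
It is additive in $x$. Let $A$ be the set of classes that contain a strategy $x$ with
\begin{equation}\label{credit}
S_x(\sigma)\geq-r\quad\text{for all }\sigma\in\{\pm1\}^n.
\end{equation}

First we look at the sums. Each class in $hA$ contains a strategy whose final gain is always at least $-hr$. On the
other hand, every strategy in the class $x(w)\equiv(p_w-1)/(2p_w)\pmod 1$ has
\[ |x(w)|>\frac{r-1}{2r}=\frac hr\quad\text{for all } w. \]
Choosing each $\sigma_i$ in turn opposite in sign to the current stake, we get $S_x(\sigma)<-nh/r=-hr$. So this class
is not in $hA$.

Now we turn to the differences. Any class contains a strategy $x$ with $|x(w)|\leq1/2$ for all $w$. Let $y(w)$ be a
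multiple of $1/p_w$ nearest to $2S_x(w)x(w)/r$. Fix $\sigma\in\{\pm1\}^n$ and write
$s_i=S_x(\sigma_1,\dots,\sigma_i)$, so that $s_0=0$ and $|s_i-s_{i-1}|\leq1/2$. The $n$ rounding errors along $\sigma$
total at most $n/(2r)=r/2$, hence
\begin{align*}
S_y(\sigma)&\geq\frac1r\sum_{i=1}^n2s_{i-1}(s_i-s_{i-1})-\frac r2
 =\frac1r\Big(s_n^2-\sum_{i=1}^n(s_i-s_{i-1})^2\Big)-\frac r2\\
&\geq\frac{s_n^2}{r}-\frac{3r}4\geq|s_n|-r,
\end{align*}
where the last step is $(|s_n|-r/2)^2\geq0$. Since $S_{x+y}(\sigma)=s_n+S_y(\sigma)$, both $y$ and $x+y$ satisfy
\eqref{credit}. So the class of $x$ is in $A-A$.
\end{proof}

\begin{Rem}\label{geom}
Staking in proportion to the current gain, so as to earn its square, is a standard device; see for instance the
game-theoretic weak law of large numbers of Shafer and Vovk \cite{sv}. With real stakes, \eqref{credit} describes a
simplex, and lattice points of a simplex were used to get more differences than twofold sums by Hennecart, Robert and
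Yudin \cite{hry}. In geometric language, our simplex has a much larger lattice covering radius than its difference
body. Lian, Wang and Xue \cite{lwx} have computed these two radii for simplices that appear to be essentially the same.
I claim no novelty for the geometric fact, only for its use in the present problem.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{explicit}]
Apply Lemma \ref{game} with $h=4k$, so that $n=(8k+1)^2$. If $z\notin4kA$, then $2kA$ and $z-2kA$ are disjoint, whence
$\delta_{2k}\leq1/2$. Lemma \ref{growth} gives $\delta_k\leq2^{-2^k}\leq1/(4k)$, and then Lemma \ref{lift} gives
$G_k(q)\leq q/2$. Thus
\[ \alpha_k\leq1-\frac1{\log_2q}. \]
By Bertrand's postulate, the $j$th of our $N=2^n-1$ primes can be taken from $(2^{j-1}r,2^jr]$. With this choice
\[ \log_2q\leq\frac{N(N+1)}2+N\log_2r\leq N^2<4^n. \qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{haight} J. A. Haight, \emph{Difference covers which have small $k$-sums for any $k$}, Mathematika
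\textbf{20} (1973), 109--118.

\bibitem{hry} F. Hennecart, G. Robert and A. Yudin, \emph{On the number of sums and differences}, Ast\'erisque
\textbf{258} (1999), 173--178.

\bibitem{kravitz} N. Kravitz, \emph{Inequalities among higher-order difference sets, or, remarks on a construction of
Ruzsa}, arXiv:2606.27087 (2026).

\bibitem{lwx} Y. Lian, J. Wang and F. Xue, \emph{Difference bodies and lattice covering radii}, arXiv:2611.36671
(2026).

\bibitem{milicevic} L. Mili\'cevi\'c, \emph{Small sets with large difference sets}, arXiv:1705.08760 (2017).

\bibitem{nathanson} M. B. Nathanson, \emph{The Haight--Ruzsa method for sets with more differences than multiple
sums}, arXiv:1604.03015 (2016).

\bibitem{pebody} L. Pebody, \emph{The dilate rollercoaster}, arXiv:2611.00217 (2026).

\bibitem{triangle} I. Z. Ruzsa, \emph{On the cardinality of $A+A$ and $A-A$}, Combinatorics (Keszthely, 1976),
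Colloq. Math. Soc. J\'anos Bolyai \textbf{18}, North-Holland, 1978, 933--938.

\bibitem{ruzsa} I. Z. Ruzsa, \emph{More differences than multiple sums}, arXiv:1601.04146 (2016).

\bibitem{sv} G. Shafer and V. Vovk, \emph{Probability and Finance: It's Only a Game!}, Wiley, New York, 2001.

\end{thebibliography}

\end{document}
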